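\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}

\newcommand{\ka}{{\cal A}}
\newcommand{\kc}{{\cal C}}
\newcommand{\kh}{{\cal H}}
\newcommand{\kk}{{\cal K}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IR}{{\mathbb R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent0mm{\Large\bf Top powers of harmonic forms and their zeros}}

\bigskip

\bigskip

A harmonic form of top degree is a constant multiple of the volume form.
If it vanishes at one point, it vanishes everywhere. In this note we use
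this remark to give a short proof of the main results of Huybrechts
\cite{Huy} on products of harmonic forms.

\bigskip

Here are the results. Let $X$ be a compact K\"ahler manifold of dimension
$N$ with a K\"ahler form $\tilde\omega_0$. Every K\"ahler class $\omega$
contains a unique K\"ahler form $\tilde\omega$ whose volume form is a
constant multiple of $\tilde\omega_0^N$. The space of
$\tilde\omega$-harmonic $(1,1)$-forms is independent of $\omega$ if and
only if $\alpha^N$ is $\tilde\omega_0$-harmonic for every
$\tilde\omega_0$-harmonic $(1,1)$-form $\alpha$ (Thm.\ \ref{main}). If the
K\"ahler cone is smaller than the positive cone, these conditions fail for
every $\tilde\omega_0$ (Thm.\ \ref{cone}). The two statements are
Prop.\ 2.3 and Prop.\ 3.2 of \cite{Huy}.

The crux is to show that, if top powers are harmonic, then the harmonic
representative $\alpha$ of a K\"ahler class is positive. In \cite{Huy} one
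proves that the solutions $\tilde\omega$ of the Monge-Amp\`ere equation
form a connected manifold, computes its tangent spaces, and compares
dimensions. The simplest proof known to me is contained in recent work of
Guo and Zheng \cite{GZ}, who treat the more general case of hermitian
metrics and big classes. They find a point where $\alpha$ is positive by
applying the maximum principle to a potential, and they spread the
positivity over $X$ by continuity of the eigenvalues
(\cite[Lemma 3.1, Thm.\ 1.1]{GZ}). For the statement on cones they follow
the signature of the harmonic representative as its class moves through the
positive cone (\cite[Prop.\ 3.1]{GZ}). For a K\"ahler metric this second
deformation argument could also take the place of the first.

We replace all of these arguments by writing down a single form:

\bigskip

{\it If $\alpha$ has an eigenvalue $\lambda\leq0$ at some point, then
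$(\alpha-\lambda\tilde\omega_0)^N$ vanishes at this point and has positive
integral. So it is not harmonic.}

\bigskip

No potential is chosen, and no eigenvalue or signature is followed along a
path. The proof of the equivalence becomes pointwise algebra on top of
standard Hodge theory. The same sentence proves the theorem on cones, and
there it exhibits the offending form.

The proof in \cite{GZ} is already short, and the simplification concerns
this one step. Its model is an argument of Chau and Tam
\cite[second proof of Thm.\ 1]{CT}, who show that a {\it parallel} form
with a negative eigenvalue cannot represent a nef class, because some
K\"ahler class would then have volume zero. What we add is that one
eigenvalue at one point suffices. The two remaining steps are not new.
Harmonicity is read off from a coefficient of a polynomial, as in the
discussion following \cite[Prop.\ 3.1]{GZ}, and the converse implication is
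a one-variable form of the argument in \cite{Huy}.

Sects.\ \ref{prep}--\ref{poscone} are self-contained up to textbook facts.
In Sect.\ \ref{complements}, on which the main proof does not depend, we
show that the normalization of the volume can be dropped from the theorem,
and we recover the statements of \cite{Huy} on Ricci-flat manifolds and K3
surfaces.

\section{Preparations}\label{prep}

Throughout, $X$ is a compact connected K\"ahler manifold of dimension $N$
and $\tilde\omega_0$ is an arbitrary K\"ahler form on it, with class
$\omega_0$. Unless another metric is named, `harmonic' and `eigenvalue'
refer to $\tilde\omega_0$. We write $V$ for the space of real harmonic
$(1,1)$-forms. It contains $\tilde\omega_0$, and by the Hodge theorem every
class in $H^{1,1}(X,\IR)$ has exactly one representative in $V$. The
harmonic $(N,N)$-forms are the constant multiples of $\tilde\omega_0^N$.

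The K\"ahler classes form an open convex cone
$\kk_X\subset H^{1,1}(X,\IR)$. In particular,
$\overline\kk_X+\kk_X\subset\kk_X$. The following theorem \cite{Yau} is
needed in order to formulate the main result.

\begin{theorem}[Calabi, Yau]\label{CY}---
In each class $\omega\in\kk_X$ there is exactly one K\"ahler form
$\tilde\omega$ for which $\tilde\omega^N$ is a constant multiple of
$\tilde\omega_0^N$.
\end{theorem}

As in \cite{Huy}, we denote by $\kh^{p,q}(\omega)$ the space of
$(p,q)$-forms harmonic with respect to this $\tilde\omega$. Thus,
$\kh^{1,1}(\omega_0)=V\otimes\IC$. We recall the usual test for
harmonicity.

\begin{lemma}\label{trace}---
Let $\tau$ be a K\"ahler form. A closed $(1,1)$-form $\beta$ is
$\tau$-harmonic if and only if $\tau^{N-1}\beta$ is a constant multiple of
$\tau^N$.
\end{lemma}

\prf Let $\Lambda$ be the contraction with $\tau$, so that
$N\tau^{N-1}\beta=(\Lambda\beta)\tau^N$. As
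$\partial\beta=\bar\partial\beta=0$, the K\"ahler identities for $\tau$
give $d^*\beta=i(\partial-\bar\partial)\Lambda\beta$. This vanishes if and
only if the function $\Lambda\beta$ is constant.\qed

\bigskip

Finally, a polynomial with coefficients in the vector space
$\ka^{N,N}(X)/\IC\tilde\omega_0^N$ is zero once it has infinitely many
roots. For any two-forms $\alpha$ and $\beta$ this means:

\bigskip

$(*)$ {\it If $(\alpha+t\beta)^N$ is harmonic for infinitely many $t$, then
so is each of its coefficients.}

\bigskip

In particular, if the top powers of all forms in $V$ are harmonic, then so
is $(\alpha+i\beta)^N$ for $\alpha,\beta\in V$. It is therefore enough to
work with real forms.

\section{When `harmonic' is independent of the class}\label{indep}

We begin with the observation from the introduction. It costs nothing to
allow classes on the boundary of the K\"ahler cone.

\begin{lemma}\label{zero}---
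Let $\alpha\in V$ with $[\alpha]\in\overline\kk_X$ and $\int_X\alpha^N>0$.
If $\alpha$ is not a K\"ahler form, then there is a $\lambda\leq0$ such
that the top power of $\alpha-\lambda\tilde\omega_0\in V$ is not harmonic.
\end{lemma}

\prf At some point $\alpha$ has an eigenvalue $\lambda\leq0$. There
$\alpha-\lambda\tilde\omega_0$ is degenerate, so
$(\alpha-\lambda\tilde\omega_0)^N$ has a zero. Its integral is positive:
for $\lambda=0$ by assumption, and for $\lambda<0$ because
$[\alpha]-\lambda\omega_0$ is a K\"ahler class. Hence it is not a constant
multiple of $\tilde\omega_0^N$.\qed

\begin{theorem}\label{main}---
The following conditions are equivalent:

{\it i)} The space $\kh^{1,1}(\omega)$ is the same for all
$\omega\in\kk_X$.

{\it ii)} The form $\alpha^N$ is harmonic for every
$\alpha\in\kh^{1,1}(\omega_0)$.
\end{theorem}

\prf Assume {\it ii)}, and let $\alpha\in V$ represent $\omega\in\kk_X$. By
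Lemma \ref{zero}, $\alpha$ is a K\"ahler form. As $\alpha^N$ is a constant
multiple of $\tilde\omega_0^N$, we have $\alpha=\tilde\omega$. For
$\beta\in V$ the coefficient $N\alpha^{N-1}\beta$ of $t$ in
$(\alpha+t\beta)^N$ is, by $(*)$, a constant multiple of
$\tilde\omega_0^N$, hence of $\alpha^N$. So $\beta$ is
$\tilde\omega$-harmonic by Lemma \ref{trace}. Thus
$\kh^{1,1}(\omega_0)\subset\kh^{1,1}(\omega)$, and both spaces have
dimension $h^{1,1}(X)$.

Assume {\it i)}, and let $\alpha\in V$. For $t\gg0$ the class $\omega$ of
$\alpha+t\tilde\omega_0$ is K\"ahler. The form $\tilde\omega$ is harmonic
for its own metric, so it lies in $V$ and therefore equals
$\alpha+t\tilde\omega_0$. Hence $(\alpha+t\tilde\omega_0)^N$ is harmonic
for all large $t$, and by $(*)$ so is its constant term $\alpha^N$.\qed

\section{The boundary of the K\"ahler cone}\label{poscone}

The positive cone $\kc_X$ is the connected component containing $\kk_X$ of
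the set of all $a\in H^{1,1}(X,\IR)$ with $\int_Xa^N>0$. The next result
uses only Lemma \ref{zero}. Neither Thm.\ \ref{CY} nor Thm.\ \ref{main}
enters.

\begin{theorem}\label{cone}---
If $\kk_X\ne\kc_X$, then for every K\"ahler form $\tilde\omega_0$ there is
a real harmonic $(1,1)$-form whose top power is not harmonic.
\end{theorem}

\prf The non-empty open subset $\kk_X$ of the connected set $\kc_X$ is not
closed in it. So $\kc_X$ contains a class in
$\overline\kk_X\setminus\kk_X$. Its harmonic representative is not a
K\"ahler form, and Lemma \ref{zero} applies.\qed

\begin{remark}---
The proof gives more than was claimed, for the top power it produces has a
zero without being zero. The version for the ample cone of a projective
manifold is included. Indeed, the ample cone is
$\kk_X\cap{\rm NS}(X)_\IR$. If it is not a connected component of
$\{a\in{\rm NS}(X)_\IR~|~\int_Xa^N>0\}$, then the component containing it
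is a subset of $\kc_X$ that is not contained in $\kk_X$.
\end{remark}

\section{Various complements}\label{complements}

{\bf Without the Calabi-Yau theorem.} Condition {\it i)} refers to
distinguished K\"ahler forms. It turns out that any other choice of
representatives would do, so that the Monge-Amp\`ere equation can be
removed from the statement as well.

\begin{proposition}---
Condition {\it ii)} holds if and only if every K\"ahler class contains some
K\"ahler form whose space of real harmonic $(1,1)$-forms is $V$.
\end{proposition}

\prf Under {\it ii)}, the first half of the proof of Thm.\ \ref{main} shows
that the harmonic representative is such a form. Thm.\ \ref{CY} was used
there only to identify it with $\tilde\omega$.

Conversely, let $\alpha\in V$ and $\alpha_t:=\alpha+t\tilde\omega_0$. For
$t\gg0$ the K\"ahler form provided in the class $[\alpha_t]$ lies in $V$,
so it is $\alpha_t$. In particular, $\tilde\omega_0$ is
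$\alpha_t$-harmonic. For $x\in X$ consider the monic polynomial
$p_x(t):=(\alpha_t^N/\tilde\omega_0^N)(x)$. By Lemma \ref{trace},
$$\frac{p_x'(t)}{p_x(t)}=
\frac{N\alpha_t^{N-1}\tilde\omega_0}{\alpha_t^N}(x)$$
does not depend on $x$ for $t\gg0$. A monic polynomial is determined by its
logarithmic derivative. Hence $p_x(0)$ does not depend on $x$, i.e.\
$\alpha^N$ is harmonic.\qed

\bigskip

{\bf Ricci-flat manifolds.} If $\tilde\omega_0$ is Ricci-flat, then so is
every $\tilde\omega$, as the Ricci form depends only on the volume form up
to a constant factor. For this case the introduction of \cite{Huy} states
the result for the space $\kh^2(\omega)$ of all $\tilde\omega$-harmonic
two-forms. To deduce that version we use Bochner's principle: holomorphic
forms on a compact Ricci-flat K\"ahler manifold are parallel
(cf.\ \cite{Beauv}).

\begin{corollary}---
Let $\tilde\omega_0$ be Ricci-flat. Then $\kh^2(\omega)$ is the same for
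all $\omega\in\kk_X$ if and only if $\gamma^N$ is harmonic for every
$\gamma\in\kh^2(\omega_0)$.
\end{corollary}

\prf One has $\kh^2(\omega)=\kh^{1,1}(\omega)\oplus W$, where $W$ is
spanned by the holomorphic two-forms and their conjugates. So the first
condition is equivalent to {\it i)}, and the second implies {\it ii)}. It
remains to derive the second from {\it ii)}. By $(*)$ we may assume that
$\gamma$ is real, say $\gamma=\alpha+\eta$ with $\alpha\in V$ and
$\eta\in W$. For $t\gg0$ the form $\alpha_t=\alpha+t\tilde\omega_0$ is
K\"ahler, and it is Ricci-flat by {\it ii)}. Hence
$(\gamma+t\tilde\omega_0)^N=(\alpha_t+\eta)^N$ is parallel with respect to
$\alpha_t$. It is thus a constant multiple of $\alpha_t^N$, and so of
$\tilde\omega_0^N$. Now apply $(*)$.\qed

\bigskip

{\bf K3 surfaces.} In \cite[Sect.\ 4]{Huy} the failure of {\it ii)} on a K3
surface is obtained from rational curves. It also follows from a dimension
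count, which is due to Kotschick \cite{Kot} for formal metrics and is
contained in \cite[Cor.\ 3.2]{GZ} in the form given here. Kotschick also
proves a stronger statement for K3 surfaces by Seiberg-Witten theory.

\begin{proposition}---
Condition {\it ii)} implies $h^{1,1}(X)\leq N^2$. In particular, it fails
for every K\"ahler form on a K3 surface.
\end{proposition}

\prf Suppose $\alpha\in V$ vanishes at a point $x$. Then
$(\alpha+t\tilde\omega_0)^N=t^N\tilde\omega_0^N$ holds at $x$ and, by
{\it ii)}, everywhere. So all eigenvalues of $\alpha$ vanish at all points,
i.e.\ $\alpha=0$. Thus $V$ injects into the $N^2$-dimensional space of real
$(1,1)$-forms at $x$. For a K3 surface $h^{1,1}=20$ and $N^2=4$.\qed

\begin{thebibliography}{9}

\bibitem{Beauv} A.\ Beauville, {\it Vari\'et\'es K\"ahleriennes dont la
premi\`ere classe de Chern est nulle}, J.\ Diff.\ Geom.\ 18 (1983),
755--782.

\bibitem{CT} A.\ Chau, L.-F.\ Tam, {\it A note on harmonic forms and the
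boundary of the K\"ahler cone}, arXiv:1105.2913.

\bibitem{GZ} Y.\ Guo, F.\ Zheng, {\it Geometric Bott--Chern formality and
geometrically formal K\"ahler metrics}, arXiv:2612.38634.

\bibitem{Huy} D.\ Huybrechts, {\it Products of harmonic forms and rational
curves}, Doc.\ Math.\ 6 (2001), 227--239. Cited from arXiv:math/0003202.

\bibitem{Kot} D.\ Kotschick, {\it On products of harmonic forms}, Duke
Math.\ J.\ 107 (2001), 521--531.

\bibitem{Yau} S.-T.\ Yau, {\it On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge-Amp\`ere equation I}, Comm.\ Pure Appl.\
Math.\ 31 (1978), 339--411.

\end{thebibliography}

\end{document}
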